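# A short proof of the irreducibility criteria for Whittaker modules over the boundary Carrollian conformal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzaglo, He, Pham, Tan, Vishwa and Zhao determined which universal Whittaker modules over the centreless boundary Carrollian conformal algebra $\mathfrak b$, and over its subalgebra $\mathcal O$, are irreducible. They use the orbit method for $\mathcal O$ and a separate series of computations for $\mathfrak b$. We prove all four cases of their theorem by one induction on the codimension of a subalgebra. The only result used is the Poincaré–Birkhoff–Witt (PBW) theorem.

## 1. The theorem

Let $\Bbbk$ be any field of characteristic zero. The centreless boundary Carrollian conformal algebra $\mathfrak b$ of [BCC] has a basis $U_i,V_i$ $(i\ge -1)$ with

$$
\begin{aligned}
{}[U_i,U_j]&=(i-j)(U_{i+j+2}-4U_{i+j}),\\
[U_i,V_j]&=(i-j+1)V_{i+j+2}-4(i-j)V_{i+j},\\
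[V_i,V_j]&=0.
\end{aligned}\tag{1}
$$

The index $-2$ occurs only with coefficient zero. This basis was found in [BHP], and Section 3 derives it directly from the original definition. The subalgebra $\mathcal O$ is the span of the $U_i$.

Let $\mathfrak g$ be $\mathcal O$ or $\mathfrak b$. Fix $n\ge0$, and let $\mathfrak p=\mathcal F_n\mathfrak g$ be the subalgebra spanned by the basis vectors of $\mathfrak g$ of index at least $n$. Let $\chi\colon\mathfrak p\to\Bbbk$ be a character, that is, a Lie algebra homomorphism. The *universal Whittaker module* is

$$
W_\chi=\mathbf U(\mathfrak g)\otimes_{\mathbf U(\mathfrak p)}\Bbbk_\chi ,
$$

with generator $v=1\otimes1$. For $k\ge-1$ put

$$
Z_k=\begin{cases}U_{k+2}-4U_k&\text{if }\mathfrak g=\mathcal O,\\ V_k&\text{if }\mathfrak g=\mathfrak b.\end{cases}
$$

**Theorem.** *The following are equivalent.*

- **(a)** *$W_\chi$ is irreducible.*
- **(b)** *$\chi$ does not extend to a character of a subalgebra of $\mathfrak g$ strictly containing $\mathfrak p$.*
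- **(c)** *Either $\chi(Z_{2n})\ne0$, or $n\ge1$ and $\chi(Z_{2n-1})\neq0$.*
- **(d)** *Every nonzero $\mathfrak p$-submodule of $W_\chi$ contains $v$.*

The equivalence (a)⇔(c) is the main theorem of [BHP] (Theorem 1.8, proved in Section 6 there). Written out, (c) gives exactly its four criteria:

| | $n=0$ | $n\ge1$ |
|---|---|---|
| $\mathcal O$ | $\chi(U_2)\ne4\chi(U_0)$ | $\chi(U_{2n+2})\ne4\chi(U_{2n})$ or $\chi(U_{2n+1})\ne4\chi(U_{2n-1})$ |
| $\mathfrak b$ | $\chi(V_0)\ne0$ | $\chi(V_{2n})\ne0$ or $\chi(V_{2n-1})\ne0$ |

### Previous work

The only earlier proof that I know is the one in [BHP]. It has three separate parts.

- For irreducibility over $\mathcal O$, the character is extended to a three-point local function on the Lie algebra of polynomial vector fields on the line. After a twist, $\mathfrak p$ is identified with a polarisation, and the irreducibility theorem of Ushirobira [Us] and Pham [Ph] is quoted.
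- For irreducibility over $\mathfrak b$, seven intermediate statements describe the action on PBW monomials. They remove in turn $U_{-1}$, $U_0$, the other $U_i$, and the $V_i$.
- For reducibility, four lemmas construct submodules, one for each case.

The analogous criterion for the Virasoro algebra is due to Lü, Guo and Zhao [LGZ]. Mazorchuk and Zhao [MZ, Theorem 1 and §3.3] reproved its sufficiency using total orders on PBW monomials.

### What is new

The contribution is the proof in Section 2, which replaces all three parts, including the quoted orbit-method theorem. It rests on three observations.

1. The elements $Z_k$ obey the same relations (2) and (3) below in both algebras. So one argument covers both, although $\chi(U_k)$ need not vanish for large $k$.
2. When the missing basis vectors are adjoined to $\mathfrak p$ one at a time, the facts needed at each step follow from the induction hypothesis and two ideals. Only polynomials in one variable occur, and no order on monomials is needed.
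3. Reducibility always has the same cause: the character extends.

The characterisations (b) and (d), which are not stated in [BHP], come at no extra cost.

The individual devices are known. Lowering operators like ours appear in [MZ, §3.3], and for $\mathfrak b$ they are those of [BHP, §6.3]. Properties (A) and (B) below are modelled on the hypotheses of [MZ, Theorem 1]. The treatment of $U_{-1}$ is the standard one for vector fields; compare [Ru] and [LZ, Lemma 2]. Induction through subalgebras of codimension one is classical for nilpotent Lie algebras [Di]. No result from these papers is used.

## 2. Proof of the theorem

Let $I_k=\operatorname{span}\{Z_j:j\ge k\}$. In both algebras,

$$
[U_i,Z_k]\equiv4(k-i)Z_{i+k}\pmod{I_{i+k+1}}\qquad(i+k\ge-1).\tag{2}
$$

For $\mathfrak b$ this is read off from (1). For $\mathcal O$, (1) says $[U_i,U_j]=(i-j)Z_{i+j}$, so $[U_i,Z_k]=(i-k-2)Z_{i+k+2}-4(i-k)Z_{i+k}$. Since the $V_i$ commute, it follows that *every basis vector of $\mathfrak g$ other than $U_{-1}$ normalises every $I_k$.*

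Also,

$$
\chi(I_{2n+1})=0,\tag{3}
$$

because $I_{2n+1}\subseteq[\mathfrak p,\mathfrak p]$. For $\mathcal O$, use $[U_m,U_n]=(m-n)Z_{m+n}$ with $m>n$. For $\mathfrak b$, use $[U_m,V_{m+1}]=4V_{2m+1}$ and $[U_m,V_m]=V_{2m+2}$ with $m\ge n$.

### (d) ⇒ (a)

This holds because $v$ generates $W_\chi$.

### (a) ⇒ (b)

Suppose that $\chi$ extends to a character $\tilde\chi$ of $\mathfrak q\supsetneq\mathfrak p$, and take $y\in\mathfrak q\setminus\mathfrak p$. The natural map $W_\chi\to\operatorname{Ind}_{\mathfrak q}^{\mathfrak g}\Bbbk_{\tilde\chi}$ kills $(y-\tilde\chi(y))v$. By PBW, both the map and this vector are nonzero. So $W_\chi$ is reducible.

### (b) ⇒ (c)

Suppose that (c) fails. Let $y=U_{n-1}$ if $\mathfrak g=\mathcal O$ and $y=V_{n-1}$ if $\mathfrak g=\mathfrak b$, and put $\mathfrak q=\mathfrak p\oplus\Bbbk y$. By (1),

$$
[\mathfrak p,y]\subseteq I_{2n-1}\subseteq\mathfrak q .
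$$

So $\mathfrak q$ is a subalgebra, and any linear extension of $\chi$ to $\mathfrak q$ that kills $I_{2n-1}$ is a character. By (3) and the failure of (c), such an extension exists. If $n\ge1$, every linear extension works. If $n=0$, then $\mathfrak q=\mathfrak p\oplus\Bbbk Z_{-1}$, and we send $Z_{-1}$ to $0$.

### (c) ⇒ (d)

By (c) and (3), there is a largest $\kappa\ge n$ with $\chi(Z_\kappa)\ne0$, and $\kappa\ge2n-1$. Thus

$$
I_\kappa\subseteq\mathfrak p,\qquad I_{\kappa+1}v=0,\qquad Z_\kappa v\ne0 .
$$

Adjoin the missing basis vectors to $\mathfrak p$ one at a time, in the order shown below. By (1), the span at each stage is a subalgebra. Give each missing vector a *partner*, as shown.

| $\mathfrak g$ | order of adjunction | partners |
|---|---|---|
| $\mathcal O$ | $U_{n-1},\dots,U_{-1}$ | $U_i\mapsto U_{\kappa-i}$ |
| $\mathfrak b$ | $V_{n-1},\dots,V_{-1},\,U_{n-1},\dots,U_{-1}$ | $V_i\mapsto U_{\kappa-i}$ and $U_i\mapsto V_{\kappa-i}$ |

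Let $y$ be a missing vector, of index $i$, and let $x$ be its partner. Since $\kappa-i\ge n>i$, we have $x\in\mathfrak p$, and (1) gives

$$
[x,y]\in\Bbbk^\times Z_\kappa+I_{\kappa+1},\qquad [x,y']\in I_{\kappa+1}\ \text{ for every }y'\text{ adjoined before }y.\tag{4}
$$

Indeed, the coefficient of $Z_\kappa$ in $[x,y]$ is $\kappa-2i$ for $\mathcal O$ and $-4(\kappa-2i)$ for $\mathfrak b$. For the second statement, either $y'$ has index greater than $i$, or $x$ and $y'$ are both among the commuting $V_j$.

We prove the following for each subalgebra $\mathfrak h$ of the chain, by induction.

> $(*)$ Every nonzero $\mathfrak p$-submodule of $\mathbf U(\mathfrak h)v$ contains $v$.

This is trivial for $\mathfrak h=\mathfrak p$, and it is (d) for $\mathfrak h=\mathfrak g$.

Assume $(*)$ for some $\mathfrak h\ne\mathfrak g$, and put $W=\mathbf U(\mathfrak h)v$. Let $y$ be the next vector to be adjoined, and $x$ its partner. Since $U_{-1}$ is adjoined last, $I_\kappa$ and $I_{\kappa+1}$ are ideals of $\mathfrak h$. This has three consequences.

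- **(A)** *$I_{\kappa+1}$ kills $W$.* It is an ideal that kills the generator $v$.
- **(B)** *$Z_\kappa$ is injective on $W$.* By (A), its kernel is the set of vectors killed by the ideal $I_\kappa$. This is a submodule not containing $v$, so it is zero by $(*)$.
- **(C)** *$x$ acts on $W$ as the scalar $\chi(x)$.* By (4) and (A), $x$ commutes on $W$ with the vectors adjoined before $y$. By PBW, products of these applied to $v$ span $W$.

By PBW, $\mathbf U(\mathfrak h\oplus\Bbbk y)v=\bigoplus_{e\ge0}y^eW$, and each summand is a copy of $W$. Let $S$ be a nonzero $\mathfrak p$-submodule of this module. Choose

$$
w=w_0+yw_1+\dots+y^dw_d\in S,\qquad w_e\in W,\quad w_d\ne0,
$$

with the degree $d$ minimal. It suffices to show that $d=0$, since then $S\cap W\neq0$, and $(*)$ gives $v\in S$.

Suppose that $d\ge1$. We use the binomial identity in $\mathbf U(\mathfrak g)$:

$$
a\,y^e=\sum_{j=0}^e\binom ej y^{e-j}a^{(j)},\qquad\text{where } a^{(0)}=a,\quad a^{(j+1)}=[a^{(j)},y].\tag{5}
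$$

*Case $y\ne U_{-1}$.* Then $y$ normalises $I_\kappa$. By (4), every $x^{(j)}$ with $j\ge1$ therefore lies in $I_\kappa$, and so preserves $W$. By (5) and (C),

$$
(x-\chi(x))\,w=d\,y^{d-1}[x,y]\,w_d+(\text{terms of degree}<d-1).
$$

This vector lies in $S$, and $[x,y]w_d\neq0$ by (4), (A) and (B). That contradicts the minimality of $d$.

*Case $y=U_{-1}$.* By (2), $[Z_k,y]\equiv-4(k+1)Z_{k-1}\pmod{I_k}$ for $k\ge0$. So $z=Z_{\kappa+d}\in\mathfrak p$ satisfies

$$
z^{(j)}\in I_{\kappa+1}\quad(0\le j<d),\qquad z^{(d)}\in\Bbbk^\times Z_\kappa+I_{\kappa+1}.
$$

By (5) and (A), $zw=z^{(d)}w_d$. By (A) and (B), this is a nonzero element of $S$ of degree $0$, again a contradiction.

Hence $d=0$, which completes the induction and the proof. ∎

## 3. Derivation of the brackets (1)

The centreless BMS$_3$ algebra has basis $L_k,M_k$ $(k\in\mathbb Z)$, with

$$
[L_j,L_k]=(j-k)L_{j+k},\qquad [L_j,M_k]=(j-k)M_{j+k},\qquad [M_j,M_k]=0.
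$$

By definition, $\mathcal O$ is spanned by the $L_k-L_{-k}$, and $\mathfrak b$ is spanned by these and the $M_k+M_{-k}$.

Define linear maps on $\Bbbk[t,t^{-1}]$ by $L(t^k)=L_k$ and $M(t^k)=M_k$. Put $D=t\,\frac{d}{dt}$ and $\{f,g\}=(Df)g-f(Dg)$. Then $[L(f),L(g)]=L(\{f,g\})$ and $[L(f),M(g)]=M(\{f,g\})$.

Let $s=t+t^{-1}$ and $r=t-t^{-1}$. Comparing top powers of $t$ shows that the $s^a$ $(a\ge0)$ form a basis of the span of the $t^k+t^{-k}$. Likewise the $rs^a$ form a basis of the span of the $t^k-t^{-k}$. So

$$
U_i=L(rs^{i+1}),\qquad V_i=M(s^{i+1})\qquad(i\ge-1)
$$

form a basis of $\mathfrak b$. These are the elements $\mathcal U_i,\mathcal V_i$ of [BHP]. From $Ds=r$, $Dr=s$ and $r^2=s^2-4$ we get

$$
\{rs^a,rs^b\}=(a-b)\,r(s^2-4)s^{a+b-1},\qquad
\{rs^a,s^b\}=s^{a+b+1}+(a-b)(s^2-4)s^{a+b-1}.
$$

Setting $a=i+1$ and $b=j+1$ gives (1).

## Appendix. The criteria for restricted modules

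The introduction of [BHP] contains three further irreducibility criteria (Theorems 1.1(4), 1.1(5) and 1.4). They are independent of the theorem above. For completeness we give direct proofs, without claiming new methods. The first is the standard argument for induction from an ideal (compare [Bl, CGL]), and the second condenses the argument of [BHP].

### Massive modules

The BMS$_3$ algebra is obtained by adding the central terms $\frac{j^3-j}{12}\delta_{j,-k}C_L$ and $\frac{j^3-j}{12}\delta_{j,-k}C_M$ to $[L_j,L_k]$ and $[L_j,M_k]$. Its subalgebra $\widehat{\mathfrak b}$ is spanned by the $L_k-L_{-k}$, the $M_k+M_{-k}$ and $C_M$.

A massive module $\widetilde V$, with generator $v$, is induced from a character $\phi$ of $\mathfrak a=\operatorname{span}\{L_0,M_k,C_L,C_M\}$ with $\phi(M_k)=\delta_{k,0}\mathbf M$ and $\phi(C_M)=c_M$. Put $m_k=\mathbf M+\frac{k^2-1}{24}c_M$.

*The BMS$_3$-module $\widetilde V$ and the $\widehat{\mathfrak b}$-module $\mathbf U(\widehat{\mathfrak b})v$ are each irreducible if and only if $m_k\ne0$ for all $k\ge1$.*

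*Proof.* By PBW, the second module is induced from $\mathfrak a\cap\widehat{\mathfrak b}$. For the first module take $(x_k,y_k)=(M_{-k},L_k)$ with $k\ne0$. For the second take $(x_k,y_k)=(\tfrac12(M_k+M_{-k}),\,L_k-L_{-k})$ with $k\ge1$. In both cases the ordered monomials in the $y_k$, applied to $v$, form a basis. Moreover $x_jv=0$ and

$$
\phi([x_j,y_k])=-2km_k\,\delta_{j,k}.
$$

All iterated brackets of $x_j$ with the $y_k$ lie in the span of the $M_i$ and $C_M$, which acts on $v$ by scalars. Hence $x_j$ lowers the total degree, and it acts on top-degree parts as $-2jm_j\,\partial/\partial y_j$. If no $m_j$ vanishes, a nonzero vector of least degree in a submodule is therefore a multiple of $v$.

If $m_k=0$, then $y_kv$ is an eigenvector of the inducing subalgebra. The submodule it generates is spanned by the ordered monomials applied to $y_kv$. All its nonzero elements have positive degree, so it is proper. ∎

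### The modules $\Omega(\lambda,a)$

For $\lambda\in\Bbbk^\times$ and $a\in\Bbbk$, the module $\Omega(\lambda,a)$ is $\Bbbk[X]$ with $L_kf=\lambda^k(X+ka)f(X+k)$.

*It is irreducible over $\mathcal O$ if and only if $\lambda\ne\pm1$ and $a\ne0$.*

*Proof.* If $a=0$, then $X\Bbbk[X]$ is a submodule. If $\lambda=\pm1$, the constants form an $\mathcal O$-submodule.

Otherwise, let $f\ne0$ lie in an $\mathcal O$-submodule $S$, and expand

$$
(L_k-L_{-k})f=\sum_i\left(k^i\lambda^kf_i+k^i\lambda^{-k}g_i\right),
$$

with $f_i,g_i\in\Bbbk[X]$ independent of $k$. Since $\lambda\ne\lambda^{-1}$, the sequences $(k^i\lambda^{\pm k})_{k\ge1}$ are linearly independent, so every $f_i$ lies in $S$. Now $f_0=Xf$, and $f_{\deg f+1}$ is a nonzero constant. Thus $XS\subseteq S$ and $1\in S$, so $S=\Bbbk[X]$. ∎
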